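# Relations between curvature and torsion preserved by integrable evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which analytic relations between the curvature and torsion of a space curve are preserved by a hierarchy of commuting local flows. They are exactly the linear relations. For a nonlinear relation, any two commuting flows are proportional, whatever their orders.

**Introduction.** Many soliton equations can be read as laws of motion for curves. Hasimoto [1] obtained the nonlinear Schrödinger equation from the localized induction equation $\gamma_t=\kappa B$, and the modified Korteweg-de Vries equation governs motions of constant torsion curves [2] and of planar curves [3]. Here $\gamma$ has curvature $\kappa$, torsion $\tau$ and Frenet frame $\{T,N,B\}$; a prime will denote differentiation by arclength $s$. In the last two examples a relation between $\kappa$ and $\tau$ survives the motion, so that a single function describes the curve.

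Langer and Perline [5] extended these examples to infinite families, using the recursion operator of [4]. They gave commuting, locally arclength preserving (LAP) vector fields $Y_n$ preserving $\tau=0$, and $Z_n$ preserving $\tau=\tau_0$; see also [6]. From flows of spherical curves they obtained fields $\Sigma_n$ preserving $\kappa=1$, but these are nonlocal. Schief and Rogers [7] later found the local integrable flow $\gamma_t=\tau^{-1/2}B$ on curves of constant curvature (see also [8]), and Schief [9] established the integrability of binormal motions of Bertrand curves. Ivey [10] used symmetry conditions to find third order integrable flows of planar curves, and discussed related flows in space.

All these relations between $\kappa$ and $\tau$ are linear. Our purpose is to show that no other kind can occur.

Let $\Gamma$ be a connected regular real-analytic arc $x\mapsto(\kappa(x),\tau(x))$ in the half-plane $\kappa>0$. A curve whose curvature and torsion lie on $\Gamma$ is described by one function $x(s)$. A *local function* is an analytic function of $x$ and finitely many of its derivatives, defined on some connected open set. A *local flow* is a vector field $W=aT+bN+cB$ with local coefficients, whose variation of $(\kappa,\tau)$ is tangent to $\Gamma$ along every such curve. Flows differing by a multiple of $T$ are identified. Two flows *commute* if they do so up to reparametrization and rigid motion; see (e) below.

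**Theorem.** (A) *If $\Gamma$ is a line segment on which $\tau$ vanishes identically or nowhere, there are commuting LAP local flows $W_1,W_2,\dots$ of orders $3,5,\dots$.*

(B) *If $\Gamma$ is not a line segment, any two commuting local flows are linearly dependent over $\mathbb R$.*

Thus Bertrand curves and general helices, including the cases of constant curvature or torsion, carry integrable hierarchies. Mannheim curves, $\kappa=c(\kappa^2+\tau^2)$, do not, nor do curves with $\kappa^2+\tau^2$ constant.

Part (B) is the main result, and we know of no earlier result of this kind. It assumes no bound on the order, no polynomiality or homogeneity, and no preservation of arclength. Its proof uses the cyclic basis of a zero-curvature representation [11], the symbolic method of Sanders and Wang [12] with a theorem of Beukers [13], and a canonical conserved density in the sense of [15]. We apply symbols to the highest terms of the variations of a flow at an arbitrary curve, which is why polynomiality is not needed. Part (A) adapts the usual construction of a hierarchy from a formal series, with locality obtained from a normalization as in [6].

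**The Operator $\nabla$ and Variation formulas.** We regard $se(3)$ as $\mathbb R^3\otimes\mathbb R[\varepsilon]$, $\varepsilon^2=0$, with the cross product as bracket. The rotations $J_1,J_2,J_3$ are the standard basis, and the translations are $P_i=\varepsilon J_i$. The Frenet frame $\mathcal F(s)\in SE(3)$ satisfies
$$\mathcal F^{-1}\mathcal F'=\xi(x)=\tau J_1+\kappa J_3+P_1 .$$
For $\nabla_s=\partial_s+[\xi,\cdot\,]$ we have
$$\begin{aligned}
\nabla_sJ_1&=\kappa J_2,&\nabla_sJ_2&=\tau J_3-\kappa J_1+P_3,&\nabla_sJ_3&=-\tau J_2-P_2,\\
\nabla_sP_1&=\kappa P_2,&\nabla_sP_2&=\tau P_3-\kappa P_1,&\nabla_sP_3&=-\tau P_2 .
\end{aligned}\tag{a}$$
Under a local flow, $V=\mathcal F^{-1}\mathcal F_t$ has local components, and its translation part is $W$. If the flow is LAP, equality of mixed partials reads
$$x_t\,\xi_x=\nabla_sV.\tag{b}$$

For a general flow we work where $x'\ne0$, and add a local multiple of $T$ so that $x$ is unchanged. Then $x$ is a parameter on the curve, and the unknown is $y=ds/dx$. Let $D$ be the total derivative in $x$, and $y_i=D^iy$. Now
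$$y_t=\Phi(x,y,\dots,y_n),\qquad \Phi\,\xi=\nabla V,\qquad \nabla=D+y[\xi,\cdot\,]=y\nabla_s.\tag{c}$$
The *order* of the flow is the order $n$ of $\Phi$. An LAP flow has $\Phi=-D(yx_t)$, which has the same order as $x_t$ when that is at least two. Conversely, any local solution $V$ of (b) or (c) defines a local flow. We shrink domains freely, so that local functions which are not identically zero may be inverted.

Write $\Phi^{(r)}(v_1,\dots,v_r)$ for the $r$-th variation of $\Phi$ with respect to $y$. Varying (c) gives
$$\begin{aligned}
\xi\,\Phi^{(1)}v_1&=\nabla(V^{(1)}v_1)+v_1[\xi,V],\\
\xi\,\Phi^{(2)}&=\nabla V^{(2)}+v_1[\xi,V^{(1)}v_2]+v_2[\xi,V^{(1)}v_1],\\
\xi\,\Phi^{(3)}&=\nabla V^{(3)}+\textstyle\sum_{\rm cyc}v_1[\xi,V^{(2)}(v_2,v_3)].
\end{aligned}\tag{d}$$
Two flows $\Phi,\Psi$ with a common domain commute when
$$\Phi^{(1)}\Psi=\Psi^{(1)}\Phi.\tag{e}$$
LAP flows whose evolutions of $x(s)$ commute satisfy (e). Indeed, the commutator of the corresponding derivations $\partial_t-(x_t/x')\partial_s$ is a multiple of $\partial_s$ which annihilates $x$.

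**Curve invariants: linear relations.** For $\tau=0$, part (A) is given by the fields $Y_n$ of [5]. Otherwise, after a reflection, we may assume $\tau>0$. Take $x$ to be an affine parameter, so that $\xi=\xi_0+x\eta$ with $\xi_0,\eta$ constant, and put $\zeta=[\xi_0,\eta]$.

*(i) The spectral parameter:* Over $\mathbb R[\varepsilon]$ we have $\langle\xi,\xi\rangle=\kappa^2+\tau^2+2\varepsilon\tau$. Replace $\varepsilon$ by an indeterminate $\lambda$, and define the inner products of $\xi_0$ and $\eta$ by requiring, for all $x$,
$$\langle\xi,\xi\rangle=Q=\kappa^2+\tau^2+2\lambda\tau .$$
Their Gram determinant $\Delta(\lambda)$ is nonzero: its $\lambda^2$ coefficient is $-\tau_x^2$, and for constant $\tau$ it equals $\kappa_x^2(\tau^2+2\lambda\tau)$.

On the free $\mathbb R[\lambda]$-module with basis $\xi_0,\eta,\zeta$, set $\zeta\perp\xi_0,\eta$ and $\langle\zeta,\zeta\rangle=\Delta$, and define
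$$[\xi_0,\eta]=\zeta,\qquad[\xi,\zeta]=\langle\xi,\eta\rangle\xi_0-\langle\xi,\xi_0\rangle\eta .$$
These are the rules of the cross product, so we get a Lie algebra with an invariant inner product. Setting $\lambda=\varepsilon$ maps it homomorphically to $se(3)$. In this algebra
$$\nabla_s(f\xi+h\eta+z\zeta)=(f'+\tfrac12Q_xz)\,\xi+(h'+x'f-Qz)\,\eta+(z'+h)\,\zeta.\tag{f}$$

*(ii) The recursion:* Define $\mathcal X=f\xi-z'\eta+z\zeta$, with $f=\sum_{k\ge0}f_k\lambda^{-k}$ and $z=\sum_{k\ge1}z_k\lambda^{-k}$, by
$$x'f=z''+Qz,\qquad \langle\mathcal X,\mathcal X\rangle=Qf^2-Q_xfz'+\langle\eta,\eta\rangle z'^2+\Delta z^2=2\lambda.\tag{g}$$
We start from $f_0=\tau^{-1/2}$ and $z_1=\frac12x'\tau^{-3/2}$. The $\lambda^{1-k}$ term of the second equation gives $f_k$ from the $f_j$ with $j<k$ and the $z_j$ with $j\le k$. The first equation then gives
$$2\tau z_{k+1}=x'f_k-z_k''-(\kappa^2+\tau^2)z_k .$$
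No integration is involved. All coefficients are polynomials in $x',x'',\dots$ with coefficients analytic in $x$, and $z_k$ has order exactly $2k-1$.

By (f) and (g), $\nabla_s\mathcal X$ is a multiple of $\xi$ orthogonal to $\mathcal X$. Since $\langle\xi,\mathcal X\rangle\neq0$, we have $\nabla_s\mathcal X=0$. It follows that
$$f'=-z\langle\xi,\eta\rangle,\qquad (xf-z')'=z\langle\xi,\xi_0\rangle .$$
As $\Delta\ne0$, these equations can be solved for $z$ and $xz$. Hence every $z_k$ and $xz_k$ is the derivative of a local function. Because $\kappa\kappa_x+\tau\tau_x$ is affine in $x$, there are local functions $g_k$ with
$$g_k'=-(\kappa\kappa_x+\tau\tau_x)z_k .$$

*(iii) The flows:* Let $V_k=(\lambda^k\mathcal X)_++(g_k-f_k)\xi$, where $+$ denotes the polynomial part. By (f),
$$\nabla_sV_k=F_k\eta,\qquad F_k=x'g_k-z_k''-(\kappa^2+\tau^2)z_k .$$
At $\lambda=\varepsilon$ this is (b), with $x_t=F_k$ of order $2k+1$. With $z_0=0$, the translation part of $V_k$ is
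$$W_k=g_kT+f_{k-1}(\tau T+\kappa B)-z_{k-1}'(\tau_xT+\kappa_xB)+\big((\kappa\tau_x-\tau\kappa_x)z_{k-1}-\kappa_xz_k\big)N .$$

*(iv) Commutativity:* Let $\partial_k$ be the derivative along $x_t=F_k$. Since $\partial_k+[V_k,\cdot\,]$ commutes with $\nabla_s$, the series $\partial_k\mathcal X+[V_k,\mathcal X]$ is annihilated by $\nabla_s$. It is also orthogonal to $\mathcal X$. But by (f), a nonzero series $\tilde f\xi-\tilde z'\eta+\tilde z\zeta$ annihilated by $\nabla_s$ has $\deg_\lambda\tilde z=\deg_\lambda\tilde f-1$. Its inner product with $\mathcal X$ therefore has the same leading term as $2\lambda\tau f_0\tilde f$, and is nonzero. Hence $\partial_k\mathcal X=[\mathcal X,V_k]$.

Writing $V_k=\lambda^k\mathcal X-R_k$, we obtain
$$M:=\partial_kV_l-\partial_lV_k+[V_k,V_l]=\partial_lR_k-\partial_kR_l+[R_k,R_l].$$
Each $R_k$ is a multiple of $\xi$ up to $O(\lambda^{-1})$, so the $\zeta$ component of $M$ is $O(\lambda^{-1})$. Being a polynomial, it vanishes. Also $\nabla_sM=(\partial_kF_l-\partial_lF_k)\eta$, so (f) forces $M=c(\lambda)\xi$ with constant coefficients. When $x(s)$ is constant we have $z=0$, $F_k=0$ and $V_k\parallel\xi$, so $c=0$. The flows therefore commute, and (A) is proved.

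*(v) The first flow:* For every such line,
$$W_1=(g_1+\tau^{1/2})\,T-\tfrac12\kappa'\tau^{-3/2}N+\kappa\tau^{-1/2}B .$$
Up to a constant multiple of $T$, this is $-\frac12\tau_0^{-3/2}Z_1$ when $\tau=\tau_0$, and it is the flow of [7] when $\kappa=1$. In particular, the $W_k$ preserve constant curvature and, unlike the $\Sigma_n$, are local.

**Curve invariants: nonlinear relations.** We turn to (B). On a subarc we may take $x=\kappa$ and assume $\tau_{xx}\ne0$. Put
$$p=\tau_x,\qquad\chi=\kappa p-\tau,\qquad E=[\xi,\xi_x]=\chi J_2-P_2 .$$
Neither $p$ nor $\chi$ is constant. Note that $\nabla\xi=\xi_x=J_3+pJ_1$ and $\nabla E=[\xi,\nabla^2\xi]$. Let $\Lambda_k$ be the span of $\xi,\nabla\xi,\dots,\nabla^k\xi$ over local functions.

*(i) Flows of order at most one are zero:* For such a flow, (c) shows that $V$ depends only on $x,y$ and that $V_y\parallel\xi$. So $V=f\xi+U(x)$, and
$$f\xi_x+U_x+y[\xi,U]\parallel\xi .$$
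Thus $f$ is affine in $y$. Absorbing its constant term into $U$, we get $U_x\parallel\xi$ and $[\xi,U]\in\Lambda_1$. Differentiating in $x$ shows that $[\xi_x,U]$, like $[\xi,U]$, lies in the span of $J_1,J_3,P_1$. For $U=\sum(a_iJ_i+b_iP_i)$ this means
$$\kappa a_1=\tau a_3,\quad \kappa b_1-\tau b_3=a_3,\quad a_2=-\tau b_2,\qquad a_1=pa_3,\quad b_1=pb_3,\quad pb_2=0 .$$
Hence $U=0$, and then $f=0$.

*(ii) A density determined by $\Gamma$:* We claim that $\dim\Lambda_4=5$ and $E\notin\Lambda_4$, so that there is a unique local function $\beta$ with
$$\nabla E+\beta E\in\Lambda_4 .\tag{h}$$
We claim further that *the variational derivative $\delta\beta/\delta y$ is not a function of $x$ alone.*

Let a dot denote $d/dp$ along $\Gamma$, so that $\dot\chi=\kappa$ and $\dot\tau=p\dot\kappa$. Put $q=p'=p_x/y$ and $C=\chi-\tau$. By (a), $\nabla_s\xi_x=qJ_1+E$. Modulo $\Lambda_2$, the vectors $J_1,J_2,P_3$ form a basis, and
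$$J_3\equiv-pJ_1,\qquad P_1\equiv\chi J_1,\qquad P_2\equiv qJ_1+\chi J_2,\qquad E\equiv-qJ_1 .$$
Two more applications of (a) show that $\Lambda_4/\Lambda_2$ is spanned by $e_3\equiv\nabla_s^2\xi_x$ and $e_4\equiv\nabla_se_3$, where
$$\begin{aligned}
e_3&=\alpha J_1+2\kappa qJ_2+CP_3,\qquad\qquad \alpha=q'-\chi\tau p,\\
e_4&=\big(\alpha'-(2\kappa\tau p+2\kappa^2+\tau C)q\big)J_1+\big(\kappa\alpha+2(\kappa q)'-\chi\tau C\big)J_2+(2\kappa+\dot C)qP_3 .
\end{aligned}$$

Suppose first that $C$ vanishes identically, so that $\Gamma$ is a parabola $\tau=c\kappa^2$. Then $J_1,e_3,e_4$ are independent, and $\nabla_sJ_1\equiv-(\alpha/2q)J_1$ modulo $\Lambda_4$. Thus
$$\beta=-\frac{Dq}{2q}-\frac{\chi\tau p}{2p_x}\,y^2 .$$
Logarithmic derivatives have zero variational derivative, so both claims hold.

Now let $C\ne0$. Put $h=\dot\kappa/\kappa^2$, and define $\ell(x)$ by $(2\kappa+\dot C)/C=\kappa(h-\ell)$. Since $\kappa p=\chi+\tau$, this is equivalent to
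$$2\chi h=3+\ell(\chi-\tau).\tag{j}$$
We find $e_4-\kappa(h-\ell)q\,e_3=\nu J_1+\kappa wJ_2$, where
$$\begin{aligned}
w&=3q'+2\kappa\ell q^2-\theta,&\theta&=2\chi^2\tau/\kappa,\\
\nu&=q''-\kappa(h-\ell)qq'+\mu q,\qquad&\mu&=-2\kappa^2-2\tau^2-5\chi\tau-\chi(\chi+\tau)(h\chi+\ell\tau).
\end{aligned}$$
Since $w\ne0$, the vectors $J_1,e_3,e_4$ are again independent. This proves the first claim and gives $\beta=y(\nu/w-q'/q)$. Eliminating $q''$ and $q'$ in favor of $w'$ and $w$,
$$\frac\nu w=\frac{w'}{3w}-\frac\kappa3\Big(h+\frac\ell3\Big)q+\frac{I_1q^3+I_2q}{w},$$
$$I_1=\tfrac23\kappa^2\Big(\tfrac13\ell^2-\frac{d\ell}{d\chi}\Big),\qquad I_2=\mu+\tfrac13\dot\theta-\tfrac13\kappa\big(h+\tfrac13\ell\big)\theta .$$
Only $y(I_1q^3+I_2q)/w$ contributes to $\delta\beta/\delta y$. Its numerator depends only on $x,y$, while $w$ is affine in $y_1$ with nonzero slope. So $\delta\beta/\delta y$ involves $y_2$ unless $I_1$ and $I_2$ both vanish identically. It remains to exclude this.

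From $\dot\theta=4\chi\tau+2h\chi^3$ we get
$$-6I_2=12\kappa^2+12\tau^2+22\chi\tau+2h\chi^2(\chi+5\tau)+\ell\chi\tau\big(\tfrac{22}3\chi+6\tau\big).$$
Regard $p$ as a function of $\chi$, so that $p_\chi=1/\kappa$ and $p_{\chi\chi}=-hp_\chi$. Put $a=\chi/\kappa=\chi p_\chi$ and $b=\tau/\kappa=p-a$. Then (j) becomes
$$2\chi p_{\chi\chi}+3p_\chi+\ell(2\chi p_\chi-p)=0,$$
and eliminating $h$ by (j) turns $I_2=0$ into
$$12+12b^2+37ab+3a^2+\tfrac13\ell\chi\,(3a^2+34ab+3b^2)=0.\tag{k}$$
The equation $I_1=0$ gives $\ell=0$ or $\ell=3/(c-\chi)$ with $c$ constant. There are three cases.

If $\ell=0$, then $p=c_1+c_2|\chi|^{-1/2}$ with $c_1$ real. The left side of (k) is a polynomial in $|\chi|^{-1/2}$ with constant term $12(1+c_1^2)\ne0$.

If $c=0$, then $p=c_1\chi+c_2|\chi|^{3/2}$. The left side of (k) is a polynomial in $|\chi|^{1/2}$ with constant term $12$.

If $c\ne0$, then $p=c_1(\chi+c)+c_2\chi^{-1/2}(\chi^2+6c\chi+c^2)$. This continues holomorphically to $\chi=c$, where $p=2cp_\chi$, that is, $a=b$. The identity (k) continues with it, in the form
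$$(c-\chi)(12+12b^2+37ab+3a^2)+\chi(3a^2+34ab+3b^2)=0 .$$
At $\chi=c$ it forces $a=b=0$. The first term then has a simple zero there, while the second vanishes to at least second order. This contradiction completes the proof of the claims.

*(iii) Symbols of a single flow:* The *degree* of a multilinear differential operator is the largest total number of derivatives in any of its terms. Its *symbol* is obtained by replacing $D^iv_j$ with $k_j^i$. Put $K=k_1+\dots+k_r$. Composition with $D$ or $\nabla$ multiplies the highest part of a symbol by $K$. Hence a scalar operator is uniquely of the form
$$\sum_JL_J(e_J),\qquad e_J=v_1\,D^{j_2}v_2\cdots D^{j_r}v_r,$$
with differential operators $L_J$ for which $\operatorname{ord}L_J+|J|$ is at most the degree. The highest part of its symbol is a combination of the monomials $K^{\operatorname{ord}L_J}k^J$.

Similarly, integration by parts reduces an $se(3)$-valued operator, modulo the image of $\nabla$, to the form $\sum M_Je_J$, with $|J|$ at most the degree. This form is unique, since $\nabla$ of a nonzero operator involves a derivative of $v_1$. For $\xi\sum L_J(e_J)$ we get $M_J=L_J^\dagger\xi$, the adjoint being formed with $\nabla$ in place of $D$. By (ii),
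$$L\ne0,\ \operatorname{ord}L\le4\quad\Longrightarrow\quad 0\ne L^\dagger\xi\in\Lambda_4.\tag{l}$$

Now take a flow of order $n\ge2$, with $\Phi^{(1)}=AD^n+A_1D^{n-1}+\cdots$. The first line of (d) gives, modulo multiples of $\xi$,
$$V^{(1)}\equiv-A\,\nabla\xi\,D^{n-2}+\big((2DA-A_1)\nabla\xi+A\nabla^2\xi\big)D^{n-3}+\cdots,$$
where only the first term is present if $n=2$. Therefore
$$S:=[\xi,V^{(1)}]=-AE\,D^{n-2}+\big((2DA-A_1)E+A\nabla E\big)D^{n-3}+\cdots .$$
Write $\Phi^{(2)}=\sum L_j(v_1D^jv_2)$. The second line of (d) gives
$$\sum_j(L_j^\dagger\xi)D^j=S+S^\dagger=\begin{cases}-2AE\,D^{n-2}+\cdots,&n\text{ even},\\[2pt] \big(nA\nabla E+((n+2)DA-2A_1)E\big)D^{n-3}+\cdots,&n\text{ odd}.\end{cases}$$
Suppose that $\Phi^{(2)}$ has degree at most $n+d$, so that $\operatorname{ord}L_j\le n+d-j$. By (l), and because $E\notin\Lambda_4$, each $L_j$ with $j\ge n-2$ is zero or has order at least five. For even $n$, moreover, $L_{n-2}\ne0$. We draw two conclusions.

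*If $d\ge2$, the part $\varphi$ of degree $n+d$ in the symbol of $\Phi^{(2)}$ is divisible by $K^5$.* Indeed, the terms with $j\le n-3$ contain $K^{d+3}$.

*If $d\le1$, then $L_j=0$ for $j\ge n-2$, the order $n$ is odd, and*
$$n\beta=(n+2)\frac{DA}{A}-2\frac{A_1}{A}.\tag{m}$$
The last formula follows from (h), since $L_{n-3}$ has order at most four.

*(iv) Two commuting flows:* Let $\Phi,\Psi$ be linearly independent commuting flows of orders $n\le m$, with $\Psi^{(1)}=\tilde AD^m+\tilde A_1D^{m-1}+\cdots$. By (i), $n\ge2$. Let $\partial_t,\partial_{\tilde t}$ be the derivatives along the two flows, acting on operators through their coefficients. Varying (e) gives
$$\partial_t\Psi^{(1)}-[\Phi^{(1)},\Psi^{(1)}]=\partial_{\tilde t}\Phi^{(1)}.\tag{n}$$
If $m=n$, the coefficient of $D^{2n-1}$ shows that $\tilde A/A$ is constant. Then $\Psi-(\tilde A/A)\Phi$ is a nonzero flow of lower order commuting with $\Phi$. Using (i) again, we may assume $2\le n<m$. Put
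$$d=\max\big(\deg\Phi^{(2)}-n,\ \deg\Psi^{(2)}-m\big).$$
We shall exclude both $d\le1$ and $d\ge2$.

*(v) The case $d\le1$:* Both orders are odd, so $n\le m-2$, and (m) holds for both flows. Multiply (n) on the right by the pseudodifferential inverse of $\Psi^{(1)}$, and take the coefficient of $D^{-1}$. The right side contributes nothing. The second term on the left is still a commutator, so it contributes a total derivative [16]. The first term contributes $\partial_t(\tilde A_1/\tilde A)$. Thus $\tilde A_1/\tilde A$ is a conserved density of $\Phi$. By (m) for $\Psi$, its variational derivative is $-\frac m2u$, where $u=\delta\beta/\delta y$. Hence
$$\partial_tu+\Phi^{(1)\dagger}u=0 .$$
By (ii), the self-adjoint operator $\mathcal H=u^{(1)}$ is nonzero. Write $\mathcal H=gD^{2i}+i(Dg)D^{2i-1}+\cdots$, with $g\ne0$ and $i\ge0$. Varying the last equation gives
$$\partial_t\mathcal H+\mathcal H\Phi^{(1)}+\Phi^{(1)\dagger}\mathcal H+\sum_j(L_j^\dagger u)D^j=0 .$$
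By (iii), the sum has order at most $n-3$. The coefficient of $D^{2i+n-1}$ therefore yields
$$2\frac{A_1}A=n\frac{Dg}g+(n-2i)\frac{DA}A .$$
By (m), $\beta$ is then a constant linear combination of logarithmic derivatives. So $u=0$, contrary to (ii).

*(vi) The case $d\ge2$:* Let $G_n=K^n-k_1^n-\dots-k_r^n$ and $\Theta=k_1^2+k_1k_2+k_2^2$. We use the following theorem of Beukers ([13], [12]; see also the survey [14]):

*For $2\le n<m$, the greatest common divisor of $G_n$ and $G_m$ divides $k_1k_2(k_1+k_2)\Theta^2$ if $r=2$, and divides $(k_1+k_2)(k_2+k_3)(k_3+k_1)$ if $r=3$.*

Let $\varphi,\psi$ be the parts of degrees $n+d$ and $m+d$ in the symbols of $\Phi^{(2)},\Psi^{(2)}$. Vary (e) twice and take the part of degree $n+m+d$. The terms $\partial_{\tilde t}\Phi^{(2)}$ and $\partial_t\Psi^{(2)}$ have lower degree, and we are left with $AG_n\psi=\tilde AG_m\varphi$. Thus
$$\rho=\frac{\varphi}{AG_n}=\frac{\psi}{\tilde AG_m}$$
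is a nonzero symmetric rational function of degree $d$, whose denominator divides both $G_n$ and $G_m$. By (iii), $K^5$ divides $\varphi$, whereas $K^2$ does not divide $G_n$. Hence $\rho=K^4\Pi/(k_1k_2\Theta^2)$, with $\Pi$ a symmetric homogeneous polynomial of degree $d+2\ge4$.

In the variable $k_2$, $\varphi$ has degree at most $n$ and $G_n$ has degree $n-1$. So $\rho=O(k_2)$ as $k_2\to\infty$, and $\Pi$ has degree at most two in each variable. The only possibility is
$$d=2,\qquad\rho=c\,K^4k_1k_2/\Theta^2,$$
with $c$ a nonzero local function. In particular $\Theta^2$ divides $G_n$ and $G_m$. With $\omega=e^{2\pi i/3}$, the vanishing of $\partial G_n/\partial k_2$ at $(1,\omega)$ says that $(-\omega)^{n-1}=1$. So $n\equiv m\equiv1\pmod 6$, and the binomial theorem gives
$$G_n(1,\omega+\delta)=\binom n2\delta^2\Big(1+\tfrac13(n-2)(\omega^2-\omega)\,\delta+\cdots\Big),\tag{o}$$
and likewise for $m$.

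We pass to third variations. Put $d_3=\max(\deg\Phi^{(3)}-n,\ \deg\Psi^{(3)}-m,\ 4)$, and let $\varphi_3,\psi_3$ be the parts of degrees $n+d_3$ and $m+d_3$ in the two symbols.

Suppose that $d_3\ge5$. The third variation of (e) gives $AG_n\psi_3=\tilde AG_m\varphi_3$, with both sides nonzero. By (d), $V^{(2)}$ has degree at most $n+1$. So the operators $L_J$ belonging to $\Phi^{(3)}$ satisfy $L_J^\dagger\xi=0$ for $|J|>n+1$, and by (l), $K^4$ divides $\varphi_3$. In three variables $K$ does not divide $G_n$. By Beukers' theorem, $\varphi_3/G_n$ then grows at least like $k_3^2$. But it is $O(k_3)$, for the same reason that $\rho=O(k_2)$.

Hence $d_3=4$. The part of degree $n+m+4$ in the third variation of (e) is
$$AG_n\psi_3-\tilde AG_m\varphi_3+\sum_{\rm cyc}H(k_1,k_2,k_3)=0,\tag{p}$$
$$H=\varphi(k_1+k_2,k_3)\,\psi(k_1,k_2)-\psi(k_1+k_2,k_3)\,\varphi(k_1,k_2).$$
Since $G_n(k_1,k_2,k_3)=G_n(k_1,k_2)+G_n(k_1+k_2,k_3)$, we also have
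$$H=A\tilde A\,\rho(k_1+k_2,k_3)\,\rho(k_1,k_2)\,\big(G_n(k_1,k_2,k_3)G_m(k_1,k_2)-G_m(k_1,k_2,k_3)G_n(k_1,k_2)\big).$$

Examine (p) at the point $(1,\omega,-1)$. There $(k_1,k_2)=(1,\omega)$ and $(k_1+k_2,k_3)=-\omega^2(1,\omega)$ are both zeros of $\Theta$. So the three-variable polynomials $G_n,G_m$ vanish to second order. In the other two terms of the cyclic sum, $\rho$ is evaluated at
$$(\omega,-1),\quad(\omega-1,1),\quad(-1,1),\quad(0,\omega).$$
None of these is a zero of $\Theta$, so those terms also vanish to second order. By (p), so does $H(k_1,k_2,k_3)$.

On the other hand, with $R=G_m/G_n$ in two variables,
$$H=(\tilde A/A)\,\varphi(k_1+k_2,k_3)\,\varphi(k_1,k_2)\,\big(R(k_1,k_2)-R(k_1+k_2,k_3)\big).$$
By (o), $R$ is regular and nonzero at $(1,\omega)$, and $\varphi=A\rho\,G_n$ is nonzero there. Differentiating in $k_3$ and using homogeneity, we conclude that $\partial R/\partial k_2$ vanishes at $(1,\omega)$. But (o) gives
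$$\frac1R\frac{\partial R}{\partial k_2}(1,\omega)=\tfrac13(m-n)(\omega^2-\omega)\ne0 .$$
This contradiction proves (B).

**Concluding remarks.** Part (B) does not come from a shortage of flows. The seven vectors $\xi,\dots,\nabla^6\xi$ are linearly dependent, so $L^\dagger\xi=0$ for some operator $L\ne0$. Integration by parts then solves (c) with $\Phi=Lf$ for every local function $f$. Every relation is thus preserved by local flows of arbitrarily high order, and it is commutativity that singles out the linear ones. The theorem does not address nonlocal flows, or conditions such as sphericity which involve derivatives of $\kappa$ and $\tau$.
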